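\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\dm}{\,\frac{d\mu}{\mu}}

\title{Quasimodes near the glancing set: a commutator proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Galkowski's uniform weighted $L^2$ bounds for the restriction of a quasimode to a hypersurface. The proof rests on one commutator identity and needs neither second microlocalization nor any earlier restriction estimate. It also reaches the endpoint scales $h^{2/3}$ and $h$ with the critical power $1/4$. The original theorem asserts, in addition, two logarithmic bounds for arbitrary smooth hypersurfaces. We show that these two are false and find their optimal replacement.
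\end{abstract}
\maketitle

\section{Introduction}

Fix a compact Riemannian manifold $(M,g)$ of dimension $n+1\geq2$, whose boundary may be nonempty, and a closed hypersurface $H$ in its interior with unit normal $\nu$. A normalized eigenfunction, $(-h^2\Delta_g-1)u=0$, satisfies
\[
\|u\|_{L^2(H)}\leq Ch^{-1/4},\qquad \|h\partial_\nu u\|_{L^2(H)}\leq C.
\]
Both bounds go back to Tataru \cite{Tat}. See Burq--G\'erard--Tzvetkov \cite{BGT} for the first, and Christianson--Hassell--Toth \cite{CHT} and Tacy \cite{T} for the second. The growth in the first bound comes from directions tangent to $H$, where the symbol of $1+h^2\Delta_H$ vanishes. Galkowski \cite{G} identified $1/4$ as the critical power of this operator needed to compensate for it.

The proof in \cite{G} starts from Tacy's estimate for a band of normal frequencies. It transfers the frequency localization to $H$ using the second microlocal calculus of Sj\"ostrand--Zworski and an oscillatory integral for the propagator. A further oscillatory integral estimate and the Cotlar--Stein lemma then sum the bands. The purpose of this note is to give a direct argument in place of all of these steps, including the band estimate.

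\subsection{Results}
We work in the setting of \cite[Theorem 3]{G}. Let $P$ be a self-adjoint semiclassical pseudodifferential operator whose real principal symbol $p$ satisfies
\begin{equation}\label{e:assume}
\begin{gathered}
\partial_\xi p\neq0\ \text{ on }\{p=0\},\qquad |p|\to\infty\ \text{ as }|\xi|\to\infty,\\
\Sigma_x:=\{\xi: p(x,\xi)=0\}\text{ is connected, with definite second fundamental form.}
\end{gathered}
\end{equation}
As in \cite[Section 1.2]{G}, the growth condition is used in the form that $\psi(P/h)$ is compactly microlocalized near $H$ for $\psi\in\mathcal S(\R)$, and we take this as part of the setting. When $P$ is elliptic of positive order for large $\xi$, it follows from the parametrix for $P^k$.

Let $r$ be a defining function of $H$, let $\pi:T^*_HM\to T^*H$ be the projection, and put
\[
\mathcal G=\{r=p=H_pr=0\},\qquad \mathcal G_0=\pi(\mathcal G).
\]
The hypersurface is \emph{nowhere tangent to infinite order} if at each point of $\mathcal G$ some $H_p^kr$ is nonzero. It is \emph{totally bicharacteristic} if the trajectories of $H_p$ starting on $\mathcal G$ remain over $H$ for a short time.

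Let $b\in S^m(T^*H)$ be a real defining function of $\mathcal G_0$, positive on the rest of $\pi(\{r=p=0\})$ and elliptic at infinity, and let $B$ be its self-adjoint quantization. Write $\gamma_H$ for restriction to $H$ and $N=\partial_\nu p(x,hD)$. The principal symbol of $N$ vanishes on $\mathcal G$. Finally, let
\[
G_1^{\rho,s}(\lambda)=\lambda^s\chi_1(\lambda/h^\rho),
\]
where $\chi_1$ is smooth, supported in $[1,\infty)$, and equal to $1$ on $[2,\infty)$. For $P=-h^2\Delta_g-1$ we take $B=1+h^2\Delta_H$ and $N=2hD_\nu$.

\begin{theorem}\label{t:main}
Assume \eqref{e:assume}, and let $\psi\in\mathcal S(\R)$ and $j\in\{0,1\}$. The estimate
\begin{equation}\label{e:main}
\big\|G_1^{\rho,\,s-j/2}(B)\,\gamma_HN^j\psi(P/h)\big\|_{L^2(M)\to L^2(H)}\leq C
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(i)] $H$ is arbitrary, $\rho\leq2/3$, and $s>1/4$;
\item[(ii)] $H$ is nowhere tangent to infinite order, $\rho\leq2/3$, and $s\geq1/4$;
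\item[(iii)] $H$ is totally bicharacteristic, $\rho\leq1$, and $s\geq1/4$.
\end{enumerate}
\end{theorem}

This contains every uniform bound in \cite[Theorem 3]{G}. It adds the endpoints $(\rho,s)=(2/3,1/4)$ in (ii) and $(1,1/4)$ in (iii), and it drops the condition on $\supp\hat\psi$. For arbitrary $H$, $\rho\le 2/3$ and $s=1/4$, case (i) implies that the norm in \eqref{e:main} is $O(h^{-\e})$ for every $\e>0$. The next theorem shows that neither the power $1/4$ nor this loss can be improved.

\begin{theorem}\label{t:lower}
Let $M=S^2$, $P=-h^2\Delta_g-1$, $\psi(0)=1$, $\rho>0$, and $j\in\{0,1\}$.
\begin{enumerate}
\item[(a)] For every closed curve $H$ and every $s<1/4$, the norm in \eqref{e:main} is unbounded as $h\to0$.
\item[(b)] Suppose that $0<\omega(h)=O(h^{-\e})$ for every $\e>0$. There is a smooth closed curve $H$ for which the norm in \eqref{e:main}, with $s=1/4$, is not $O(\omega(h))$.
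\end{enumerate}
In both parts the examples are eigenfunctions.
\end{theorem}

\begin{remark}
The only assertions of \cite[Theorem 3]{G} not contained in Theorems \ref{t:main} and \ref{t:lower}(a) are its first and third inequalities. They give a logarithmic bound for arbitrary $H$ when $\rho<2/3$ and $s=1/4$. The factor is printed as $(\log h^{-1})^{-1/2}$ in the statement and as $(\log h^{-1})^{1/2}$ in the proof. We do not prove these two inequalities: by Theorem \ref{t:lower}(b), they fail with any power of the logarithm. The same example disproves the conjecture in \cite[Remark 1]{G}. The argument in \cite{G} uses a band estimate without loss for arbitrary $H$, whereas we obtain such an estimate only in cases (ii) and (iii).
\end{remark}

\subsection{Outline of the proof of Theorem \ref{t:main}}
Near $\mathcal G$ we replace $P$ by $L=D^2-A(r)$, where $D=hD_r$ and $A(r)$ acts tangentially. The quadratic form $\mu\|\chi(D/\mu)u|_{r=0}\|^2$ is \emph{exactly} that of $\frac ih[D^2,T_\mu]$ for an explicit bounded operator $T_\mu$. For a quasimode, it therefore suffices to estimate $[A,T_\mu]$. This commutator is controlled by the variation of the normal velocity along a trajectory while that velocity is $O(\mu)$, and Rolle's theorem bounds the variation. When we integrate over the scales $\mu$, the main term is a derivative in $\mu$, so no logarithm appears in case (ii). In case (iii), a cutoff to $|r|\lesssim\mu$ makes the commutator harmless. Finally, the equation at $r=0$ exchanges $D^2$ for $B$, and the spectral theorem sums the bands.

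Several ingredients come from earlier work. The decomposition in normal frequency, and the control of mass near a level set by a commutator, are from \cite{T}. The plan of passing from normal to tangential bands, and the use of Malgrange's theorem here, are from \cite{G}. Weights adapted to glancing already occur in \cite{Tat}. Our identity is a frequency localized relative of the Rellich identity used in \cite{CHT}. Averaging along the flow is the usual escape function construction, and the final summation is the $J$-method of real interpolation. Wang--Zhang \cite{WZ} recently found an analogous failure of an endpoint bound for smooth submanifolds of codimension two. They too treat the smooth case by Taylor approximation on short intervals.

\subsection{Organization of the paper}
Section \ref{s:calc} sets up the model operator and its commutators. The band estimates are proved in Section \ref{s:bands}, and Section \ref{s:form} reduces $P$ to the model. Theorem \ref{t:main} is proved in Section \ref{s:end} and Theorem \ref{t:lower} in Section \ref{s:lower}.

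\section{Calculus for a model operator}\label{s:calc}

\subsection{Standard facts}
We use coordinates $(r,y)\in\R\times\R^n$ with dual variables $(\tau,\eta)$, and write $f^w$ for the semiclassical Weyl quantization. Unmarked norms are $L^2$ norms or operator norms on $L^2$. Let $S_{1/2}$ be the class of symbols with $|\partial^\alpha f|\leq C_\alpha h^{-|\alpha|/2}$. Such symbols give uniformly bounded operators. If $\nabla f\in c_1S_{1/2}$ and $\nabla g\in c_2S_{1/2}$, then
\begin{equation}\label{e:prod}
f^wg^w=(fg)^w+O(hc_1c_2).
\end{equation}
If instead $\nabla^2f\in c_1S_{1/2}$ and $\nabla^2g\in c_2S_{1/2}$, then
\begin{equation}\label{e:comm}
\tfrac ih[f^w,g^w]=(H_fg)^w+O(hc_1c_2),
\end{equation}
with no error when $f=\tau^2$. These are the first and second order Taylor expansions of the composition formula; see \cite[Theorems 4.11, 4.17, 4.23]{Z}.

Let $D=-ih\partial_r$ and $\gamma u=u|_{r=0}$. Fourier inversion and Cauchy--Schwarz give
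\begin{equation}\label{e:bern}
\|\gamma f(D)u\|\leq(2\pi h)^{-1/2}\|f\|_{L^2(\R)}\|u\|.
\end{equation}

\subsection{The multipliers}
Fix a real $a\in\Cc(\R^{2n+1}_{r,y,\eta})$ and put
\[
a'=\partial_ra,\qquad A=a^w,\qquad A'=(a')^w,\qquad \ell=\tau^2-a,\qquad L=D^2-A.
\]
We regard $A$ as a family $A(r)$ of operators on $L^2(\R^n)$. Throughout, $h^{1/2}\leq\mu\leq1$. We abbreviate $f_\mu=f(D/\mu)$ and $f'_\mu=f'(D/\mu)$.

For $\kappa(\sigma,\sigma')\in\Cc(\R^2)$, let $T_\mu(\kappa)$ be the operator in $r$ whose kernel, after the semiclassical Fourier transform, is
\[
\frac1{2\pi i}\,\frac{\kappa(\tau/\mu,\tau'/\mu)}{\tau-\tau'-i0}.
\]
Thus $T_\mu(f\otimes g)=f_\mu1_{r>0}\,g_\mu$. A Fourier series expansion writes any $\kappa$ as a sum of such products, with fixed supports, polynomially growing seminorms, and rapidly decreasing coefficients. In particular, $T_\mu(\kappa)=O(1)$. We write $\dot\kappa=(\partial_\sigma+\partial_{\sigma'})\kappa$.

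\begin{lemma}\label{l:comm}
For $\kappa\in\Cc(\R^2)$ and $f\in\Cc(\R)$,
\begin{align}
\tfrac ih[A,T_\mu(\kappa)]&=-\mu^{-1}A'T_\mu(\dot\kappa)+O(h\mu^{-2}),\label{e:AT}\\
Lf_\mu&=f_\mu L-ih\mu^{-1}A'f'_\mu+R,\label{e:Lf}
\end{align}
where $\|R\|\leq Ch^2\mu^{-2}$ and $\|\gamma R\|\leq C(h\mu)^{1/2}$.
\end{lemma}

\begin{proof}
Write $A(r)=\int e^{itr}\hat A(t)\,dt$, where $\|\hat A(t)\|$ decreases rapidly, uniformly in $h$. If $T$ acts in $r$ alone, then
\[
[A,T]=\int e^{itr}\hat A(t)\big(T-e^{-itr}Te^{itr}\big)\,dt.
\]
For $T=T_\mu(\kappa)$ or $T=f_\mu$, the conjugation shifts each argument of $\kappa$ or $f$ by $ht/\mu$. Expanding to first order in $t$, with remainder $O(t^2h^2\mu^{-2})$, gives both formulas. For $T=f_\mu$, the remainder is a function of $D$ whose $L^2(\R)$ norm is $O(t^2h^2\mu^{-3/2})$. Hence \eqref{e:bern} gives $\|\gamma R\|\leq C(h/\mu)^{3/2}\leq C(h\mu)^{1/2}$.
\end{proof}

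\section{Traces of normal frequency bands}\label{s:bands}

Fix a real cutoff $\zeta\in\Cc(\R^{2n+1}_{r,y,\eta})$. A \emph{model quasimode} is a family $u=u_h\in H^2(\R;L^2(\R^n))$ such that
\[
\|u\|\leq C,\qquad \|Lu\|+\|(1-\zeta^w)u\|\leq Ch.
\]
Then $D^2u$ and $Du$ are bounded, so $[L,A']u=O(h)$ and $A'u$ is also a model quasimode. The three cases of Theorem \ref{t:main} correspond to the following hypotheses and parameters.
\begin{enumerate}
\item[(i)] There is no hypothesis on $a$. We take $\theta=h^{1/3}$ and $1/4<s<1/2$.
\item[(ii)] For some $k\geq1$, $H_\ell^k\tau\neq0$ wherever $\tau=0$ and $(r,y,\eta)\in\supp\zeta$. We take $\theta=h^{1/3}$ and $s=1/4$.
\item[(iii)] The function $a'(0,\cdot)$ is a smooth multiple of $a(0,\cdot)$. We take $\theta=h^{1/2}$ and $s=1/4$.
\end{enumerate}

\begin{prop}\label{p:bands}
Let $u$ be a model quasimode, let $\chi\in\Cc(\R\setminus\{0\})$, and let $f\in\Cc(\R)$ be constant near $0$. In each of the three cases,
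\begin{align}
\|\gamma\chi_\mu u\|&\leq C\mu^{-2s},&& h^{1/2}\leq\mu\leq1,\label{e:band}\\
\int_\theta^1\mu^{4s}\|\gamma\chi_\mu u\|^2\dm&\leq C,\label{e:square}\\
\|A(0)\gamma f_\mu u-\gamma D^2f_\mu u\|&\leq C\theta\mu^{1-2s},&&\theta\leq\mu\leq1.\label{e:eq}
\end{align}
\end{prop}

We first estimate the main term of \eqref{e:AT}.

\begin{lemma}\label{l:mass}
For model quasimodes $u,v$, any $\kappa\in\Cc(\R^2)$, and $0<\e<1$,
\[
|\la A'T_\mu(\kappa)u,v\ra|\leq C\mu^{1-\e}.
\]
In case (ii) this holds with $\e=0$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is small. The constants below involve finitely many seminorms, so we may also assume that $\kappa=\bar f\otimes g$, with $f,g$ supported in $[-C_0,C_0]$. Put
\[
\Phi_t=\exp(tH_\ell),\qquad K_\mu=\{(r,y,\eta)\in\supp\zeta,\ |\tau|\leq C_0\mu\}.
\]

We claim that, for a small fixed $t_0>0$,
\begin{equation}\label{e:var}
\int_0^{t_0}\big(|a'|1_{K_\mu}\big)\circ\Phi_t\,dt\leq C\mu^{1-\e}.
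\end{equation}
Only trajectories that meet $K_\mu$ contribute, and along them $\tau(t)$ is bounded in every $C^k$. Since $\dot\tau=a'$, it suffices to bound $\int_{|\tau|\leq C_0\mu}|\dot\tau|\,dt$. In case (ii), $\tau^{(k)}$ does not vanish on $[0,t_0]$. By Rolle's theorem $\tau$ takes each value at most $k$ times, so the integral is at most $2kC_0\mu$. In general, take $k>1/\e$ and cut $[0,t_0]$ into $O(\mu^{-1/k})$ intervals of length at most $\mu^{1/k}$. On each of them, $\tau$ is within $O(\mu)$ in $C^1$ of a polynomial of degree at most $k$. A nonconstant such polynomial takes each value at most $k$ times, so each interval contributes $O(\mu)$. This proves \eqref{e:var}.

Next, suppose that
\begin{equation}\label{e:q}
\supp q\subset K_\mu,\qquad |\partial^\alpha q|\leq C_\alpha\mu^{-|\alpha|}(\mu+|a'|).
\end{equation}
We have $q=q_0-H_\ell q_1$, where
\[
q_0=\frac1{t_0}\int_0^{t_0}q\circ\Phi_t\,dt,\qquad q_1=\int_0^{t_0}\Big(1-\frac t{t_0}\Big)q\circ\Phi_t\,dt.
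\]
By \eqref{e:var} and the chain rule, $q_0,q_1\in\mu^{1-\e}S_{1/2}$. Thus \eqref{e:comm} and $Lu=O(h)$ give
\begin{equation}\label{e:qbound}
\la q^wu,u\ra=-\tfrac ih\la[L,q_1^w]u,u\ra+O(\mu^{1-\e})=O(\mu^{1-\e}).
\end{equation}

Finally, factor $\zeta^2a'=m_1m_2$ with
\[
m_1=\zeta\,(a'^2+\mu^2)^{1/4},\qquad m_2=\zeta a'\,(a'^2+\mu^2)^{-1/4}.
\]
By homogeneity in $(a',\mu)$, we have $\nabla m_i\in\mu^{-1/2}S_{1/2}$ and $\nabla(m_i^2)\in S_{1/2}$. The operators $A'$ and $m_i^w$ commute with $1_{r>0}$. Using $u=(\zeta^w)^2u+O(h)$ and \eqref{e:prod}, we find
\begin{align*}
\la A'T_\mu(\kappa)u,v\ra&=\la1_{r>0}\,m_1^wg_\mu u,\ m_2^wf_\mu v\ra+O(h/\mu),\\
\|m_1^wg_\mu u\|^2&=\big\la\big(m_1^2|g(\tau/\mu)|^2\big)^wu,u\big\ra+O(h/\mu).
\end{align*}
The last symbol satisfies \eqref{e:q}, and $m_2^wf_\mu v$ is treated in the same way. Since $h/\mu\leq\mu$, the lemma follows from \eqref{e:qbound} and Cauchy--Schwarz.
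\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bands}]
Define $Q_\mu^\kappa(u,v)=\frac ih\la[D^2,T_\mu(\kappa)]u,v\ra$. Since $D^2=L+A$, \eqref{e:AT} gives, for any $u,v\in H^2(\R;L^2(\R^n))$,
\begin{multline}\label{e:flux}
Q_\mu^\kappa(u,v)=\tfrac ih\la T_\mu(\kappa)u,Lv\ra-\tfrac ih\la T_\mu(\kappa)Lu,v\ra\\
-\mu^{-1}\la A'T_\mu(\dot\kappa)u,v\ra+O(h\mu^{-2})\|u\|\|v\|.
\end{multline}
For model quasimodes, Lemma \ref{l:mass} therefore yields
\begin{equation}\label{e:Q}
|Q_\mu^\kappa(u,v)|\leq C\mu^{-\e},\qquad\text{with $\e=0$ in case (ii).}
\end{equation}

We may assume that $\chi$ is real and supported on one side of $0$. Then
\[
\kappa(\sigma,\sigma')=\frac{\chi(\sigma)\chi(\sigma')}{\sigma+\sigma'}
\]
is smooth. For this $\kappa$, the Fourier kernel of $\frac ih[D^2,T_\mu(\kappa)]$ is $\frac\mu{2\pi h}\chi(\tau/\mu)\chi(\tau'/\mu)$, so that
\begin{equation}\label{e:pos}
Q_\mu^\kappa(u,u)=\mu\|\gamma\chi_\mu u\|^2.
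\end{equation}
This proves \eqref{e:band} in cases (i) and (ii). In case (i), \eqref{e:square} follows by using \eqref{e:band} with a slightly smaller $s$.

For the other two cases, choose a real $\tilde\chi\in\Cc$, supported in the same open half-line as $\chi$ and equal to $1$ near $\supp\chi$. Put
\[
e_\mu=\|\tilde\chi_\mu u\|+h^{-1}\|\tilde\chi_\mu Lu\|+h^{1/2}\mu^{-1}.
\]
By Plancherel's theorem, $e_\mu\leq C$ and $\int_{h^{1/2}}^1e_\mu^2\,d\mu/\mu\leq C$.

\smallskip
\noindent\textbf{Proof of \eqref{e:square} in case (ii).}
For $v=u$, every term on the right of \eqref{e:flux} other than the third is $O(e_\mu^2)$. To integrate the third, observe that
\[
\dot\kappa=(1+\sigma\partial_\sigma+\sigma'\partial_{\sigma'})\kappa_1+(\sigma^2-\sigma'^2)\kappa_2,\qquad
\kappa_1=\frac\kappa\sigma,\quad\kappa_2=\frac{\partial_{\sigma'}\kappa}{\sigma(\sigma+\sigma')}.
\]
Consequently,
\[
\mu^{-1}\la A'T_\mu(\dot\kappa)u,u\ra=-\mu\partial_\mu\Big(\mu^{-1}\la A'T_\mu(\kappa_1)u,u\ra\Big)-ih\mu^{-3}Q_\mu^{\kappa_2}(u,A'u).
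\]
Integrate over $[\theta,1]$ against $d\mu/\mu$. The first term gives two endpoint values, which are bounded by Lemma \ref{l:mass}. By \eqref{e:Q}, the second contributes $O(h\theta^{-3})=O(1)$.

\smallskip
\noindent\textbf{Proof of \eqref{e:band} and \eqref{e:square} in case (iii).}
The hypothesis on $a$ implies that
\begin{equation}\label{e:flat}
\|A'(r)z\|\leq C\|A(r)z\|+C(|r|+h)\|z\|,\qquad z\in L^2(\R^n).
\end{equation}
Choose $\beta\in\mathcal S(\R)$ with $\beta(0)=1$ and $\hat\beta$ supported near $0$, and let $w=\beta(r/\mu)\chi_\mu u$. Then $\gamma w=\gamma\chi_\mu u$. Since $h/\mu\leq\mu$, we also have $\tilde\chi_\mu w=w$ if $\supp\hat\beta$ is small enough.

Let $g$ be $\chi$ or $\chi'$. By \eqref{e:Lf}, $\|Ag_\mu u\|\leq\|D^2g_\mu u\|+Ch/\mu\leq C\mu e_\mu$, and so \eqref{e:flat} gives
\[
\|\beta(r/\mu)A'g_\mu u\|\leq C\mu e_\mu.
\]
Moreover, $\|[D^2,\beta(r/\mu)]\chi_\mu u\|\leq Che_\mu$. Using \eqref{e:Lf} once more, we obtain
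\[
\|w\|+h^{-1}\|Lw\|+\mu^{-1}\|A'w\|\leq Ce_\mu.
\]
Now apply \eqref{e:flux} and \eqref{e:pos} to $w$, with $\tilde\chi$ in place of $\chi$. The result is $\mu\|\gamma\chi_\mu u\|^2\leq Ce_\mu^2$, which gives both estimates.

\smallskip
\noindent\textbf{Proof of \eqref{e:eq}.}
The left side of \eqref{e:eq} equals $\|\gamma Lf_\mu u\|$. By \eqref{e:Lf} and \eqref{e:bern},
\begin{equation}\label{e:trace}
\|\gamma Lf_\mu u\|\leq C(h\mu)^{1/2}+h\mu^{-1}\|A'(0)\gamma f'_\mu u\|.
\end{equation}
The first term is $O(\theta\mu^{1-2s})$. By \eqref{e:band}, the second is $O(h\mu^{-1-2s})$. This suffices in cases (i) and (ii), where $h\mu^{-2}\leq\theta$. In case (iii), the same bounds with $f'$ in place of $f$, together with \eqref{e:band}, show that $\|A(0)\gamma f'_\mu u\|\leq C\mu^{1/2}$. By \eqref{e:flat}, the second term of \eqref{e:trace} is then $O(h\mu^{-1/2})=O(\theta\mu^{1/2})$.
\end{proof}

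\section{The normal form near $\mathcal G$}\label{s:form}

By a \emph{quasimode} we mean a compactly microlocalized family $u$, supported near $H$, with $\|u\|\leq C$ and $\|Pu\|\leq Ch$. Pseudodifferential operators with compactly supported symbols preserve this class. We call $w\in L^2(H)$ \emph{negligible} if $\|w\|+\|Bw\|\leq Ch^{1/2}$. By \eqref{e:bern}, a compactly microlocalized function of norm $O(h)$ has negligible trace.

\begin{lemma}\label{l:form}
Let $z_0\in\mathcal G$. In each case of Theorem \ref{t:main}, there are $a,\zeta$ satisfying the corresponding hypothesis of Section \ref{s:bands}, and uniformly bounded operators $E,E_1,E_2:L^2(\R^n)\to L^2(H)$ with
\begin{equation}\label{e:E}
BE=E_1A(0)+O(h),\qquad EA(0)=BE_2+O(h),
\end{equation}
that have the following property. If $u$ is a quasimode microlocalized close enough to $z_0$ and $j\in\{0,1\}$, then $\gamma_HN^ju-E\gamma D^jv$ is negligible for some model quasimode $v$.
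\end{lemma}

\begin{proof}
Take coordinates $(r,y)$ near the base point of $z_0$, and write $z=(y,\eta)$. At $z_0$ the vector $\partial_\tau$ is tangent to $\Sigma_x$, so \eqref{e:assume} gives $p=\partial_\tau p=0$ and $\partial_\tau^2p\neq0$ there. By Malgrange's preparation theorem \cite[Theorem 7.5.5]{H}, near $z_0$,
\[
p=e\tilde p,\qquad \tilde p=(\tau-a_0(r,z))^2-a_1(r,z),\qquad e\neq0,
\]
with smooth real $e,a_0,a_1$. Extend $a_0$ and $a_1$ with compact support. Since $\partial_\eta p(z_0)\neq0$, we have $\partial_\eta a_1\neq0$ near $(0,\pi z_0)$. Hence $a_1(0,\cdot)$ and $b$ define the same hypersurface near $\pi z_0$, and each is a smooth multiple of the other.

To remove $a_0$, let $U(r)$ be the unitary solution of $-ih\partial_rU=a_0^w(r)U$ with $U(0)=I$. Then
\[
(D-a_0^w)U=UD,\qquad\gamma U=\gamma.
\]
Egorov's theorem \cite[Theorem 11.1]{Z} states that $U(r)^*f^wU(r)=(f\circ\Theta_r)^w+O(h)$ for $f\in\Cc(\R^{2n})$, where $\Theta_r$ is the flow of $-H_{a_0(r,\cdot)}$. Let
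\[
a(r,z)=\zeta_1(r)\zeta_2(z)\,a_1(r,\Theta_rz),
\]
where $\zeta_1,\zeta_2$ are cutoffs to small neighborhoods of $0$ and $\pi z_0$. Let $\zeta$ equal $1$ near $(0,\pi z_0)$ and have small support, on which $\zeta_1\zeta_2=1$. If $u$ is microlocalized close enough to $z_0$, then $\tilde p^wu=O(h)$, and Egorov's theorem shows that $U^*u$ is a model quasimode.

The symplectic map $(r,\tau,z)\mapsto(r,\tau+a_0(r,\Theta_rz),\Theta_rz)$ preserves $r$ and locally pulls $\tilde p$ back to $\ell$. The factor $e$ only reparametrizes the trajectories in $\{p=0\}$, so their order of contact with $\{r=0\}$ is unchanged. Now $H_\ell r=2\tau$ and $H_\ell^2r=2a'$. In case (ii), this gives the model hypothesis once $\supp\zeta$ is small. In case (iii), $\partial_r[a_1(r,\Theta_rz)]_{r=0}$ vanishes on the regular hypersurface $\{a_1(0,\cdot)=0\}$ near $\pi z_0$. Thus $a'(0,\cdot)$ is a smooth multiple of $a(0,\cdot)$.

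Put $\zeta_0=\zeta(0,\cdot)$. Let $E,E_1,E_2$ be the quantizations of $\zeta_0$, $\zeta_0b/a(0,\cdot)$ and $\zeta_0a(0,\cdot)/b$, each followed by a cutoff to the chart. Then \eqref{e:E} holds, and for $j=0$ we take $v=U^*u$.

For $j=1$, note that $\tau-a_0$, $p$ and $r$ have independent differentials and define $\mathcal G$ near $z_0$. The principal symbol of $N$ therefore has the form $e_1(\tau-a_0)+e_2p+e_3r$ there. It follows that
\[
Nu=(D-a_0^w)e_1^wu+re_3^wu+O(h),
\]
with a compactly microlocalized error, and we take $v=U^*e_1^wu$.
\end{proof}

\section{Summation of the bands and the end of the proof}\label{s:end}

Let $\theta$ be as in Section \ref{s:bands}, and put $\Pi=1_{[\theta^2,\infty)}(B)$ and $t=s-j/2$. Applying $\psi(P/h)$ to a bounded family and cutting off near $H$ produces a quasimode. Since $h^\rho\geq\theta^2$, Theorem \ref{t:main} follows once we show that every quasimode satisfies
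\begin{equation}\label{e:goal}
\|\Pi B^t\gamma_HN^ju\|\leq C.
\end{equation}

Take $s$ as in Section \ref{s:bands}, so that $-1/4\leq t<1/2$. Then $\lambda^t\leq h^{-1/4}+\lambda$ for $\lambda\geq\theta^2$, and negligible terms can be discarded. These values of $s$ suffice. Indeed, for $k\in\mathbb N$, $B^k\gamma_HN^ju$ differs negligibly from $\gamma_HN^ju_k$, where the quasimode $u_k$ is obtained by applying to $u$ the quantization of an extension of $b^k\circ\pi$. So \eqref{e:goal} for $t$ implies \eqref{e:goal} for $t+k$, and hence for all exponents in between.

By a microlocal partition of unity, we may assume that $u$ is microlocalized near a single point $z_0\in T_H^*M$.

\subsection{Points outside $\mathcal G$}
If $p(z_0)\neq0$, then $u=O(h)$ and the traces are negligible.

If $p(z_0)=0$ and $\partial_\tau p(z_0)\neq0$, the implicit function theorem gives $(D-a_0^w)u=O(h)$ for some real $a_0(r,y,\eta)$. Integrating $\partial_r\|u(r)\|^2$, we get
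\[
\|\gamma u\|^2\leq2h^{-1}\|(D-a_0^w)u\|\,\|u\|\leq C.
\]
The same bound holds for the quasimode $Nu$. By Hadamard's theorem, the compact connected hypersurface $\Sigma_x$, having definite second fundamental form, bounds a strictly convex body. A line that crosses it transversally is therefore nowhere tangent to it, and so $b(\pi z_0)\neq0$. Thus $w=\gamma_HN^ju$ satisfies $\|Bw\|\leq C$ and, by ellipticity, $w=Bz+O(h)$ with $\|z\|\leq C$. Using the first fact on $\{B\geq1\}$ and the second on $\{\theta^2\leq B<1\}$ gives \eqref{e:goal}.

\subsection{Points of $\mathcal G$}
By Lemma \ref{l:form}, we must bound $\Pi B^tE\gamma D^jv$ for a model quasimode $v$. Choose $\phi\in\Cc(\R)$ equal to $1$ on $\{\sigma^2\leq1+2\sup_h\|A\|\}$, and put $\chi(\sigma)=-\sigma\phi'(\sigma)$. Then
\[
v=(1-\phi_1)v+\phi_\theta v+\int_\theta^1\chi_\mu v\dm.
\]

\noindent\textbf{High frequencies.}
The function $w=(1-\phi_1)v$ satisfies $\|Lw\|\leq Ch$ and $\|Aw\|\leq\frac12\|D^2w\|$. Hence $\|D^2w\|\leq Ch$, and $E\gamma D^jw$ is negligible by \eqref{e:bern}.

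\smallskip
\noindent\textbf{Low frequencies.}
Write $\phi_\theta=\phi_{h^{1/2}}+\int_{h^{1/2}}^\theta\chi_\mu\,d\mu/\mu$. For $k=1,2$, \eqref{e:bern} and \eqref{e:band} give
\[
\|\gamma D^k\phi_\theta v\|\leq Ch^{k/2-1/4}+C\int_0^\theta\mu^{k-2s}\dm\leq C\theta^{k-2s}.
\]
If $j=1$, we use $k=1$ and $\|\Pi B^t\|\leq\theta^{2s-1}$. If $j=0$, we use $k=2$. Together with \eqref{e:eq}, \eqref{e:E} and \eqref{e:bern}, it gives
\[
\|BE\gamma\phi_\theta v\|\leq C\theta^{2-2s}+C(h\theta)^{1/2}\leq C\theta^{2-2s}.
\]
This suffices because $\|\Pi B^{t-1}\|\leq\theta^{2s-2}$.

\smallskip
\noindent\textbf{The remaining bands.}
Put
\[
X=\mu^{-2}B,\qquad w_\mu=\mu^{2s}E\gamma(\sigma^j\chi)_\mu v,\qquad z_\mu=\mu^{2s}E_2\gamma(\sigma^{j-2}\chi)_\mu v,
\]
so that $\Pi B^tE\gamma D^j\chi_\mu v=\Pi X^tw_\mu$. By \eqref{e:eq}, \eqref{e:E}, \eqref{e:band}, and the inequality $h\mu^{-2}\leq\theta/\mu$,
\[
Xw_\mu=\mu^{2s}E_1\gamma(\sigma^{j+2}\chi)_\mu v+O(\theta/\mu),\qquad w_\mu=Xz_\mu+O(\theta/\mu).
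\]
By \eqref{e:square}, both $\|Xw_\mu\|$ and $\|z_\mu\|$ are bounded in $L^2([\theta,1],d\mu/\mu)$. Since $X^t\leq(\mu/\theta)^{1/2}$ on $\{\theta^2\leq B<\mu^2\}$, we have
\[
\Pi X^tw_\mu=F_1(X)\,Xw_\mu+\Pi F_2(X)z_\mu+O\big((\theta/\mu)^{1/2}\big),
\]
where $F_1(x)=x^{t-1}1_{x\geq1}$ and $F_2(x)=x^{t+1}1_{0<x<1}$. The error has bounded integral against $d\mu/\mu$. For any family $y_\mu\in L^2(H)$, pairing with a unit vector and using Cauchy--Schwarz and the spectral theorem gives
\[
\Big\|\int_\theta^1F_i(\mu^{-2}B)y_\mu\dm\Big\|^2\leq\int_0^\infty|F_i(x)|^2\frac{dx}{2x}\int_\theta^1\|y_\mu\|^2\dm.
\]
The $x$ integral is finite for $i=1,2$. Taking $y_\mu=Xw_\mu$ and $y_\mu=z_\mu$ completes the proof of Theorem \ref{t:main}.\qed

\section{Optimality of the power and of the loss}\label{s:lower}

Let $H\subset S^2$ be a smooth closed curve with arclength parameter $t$. Given a great circle, let $\varphi$ and $\vartheta$ be the associated longitude and latitude. The highest weight spherical harmonic
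\[
u=c_le^{il\varphi}\cos^l\vartheta,\qquad h=(l(l+1))^{-1/2},\qquad c_l\asymp h^{-1/4},
\]
has norm one and satisfies $\psi(P/h)u=u$. Both parts of Theorem \ref{t:lower} come from counting the crossings of $H$ with the great circle.

\begin{lemma}\label{l:lower}
There are $c,\alpha_0>0$, depending only on $H$ and $s$, with the following property. Suppose that $\vartheta=0$ and $\dot\vartheta=\alpha\in(0,\alpha_0]$ at $K\geq1$ distinct points $t_1,\dots,t_K$ of $H$. If $h\leq\alpha^{12}$ and $4h^\rho\leq\alpha^2$, then
\[
\|G_1^{\rho,s-j/2}(B)\gamma_HN^ju\|\geq cK^{1/2}\alpha^{2s-1/2},\qquad j=0,1.
\]
\end{lemma}

\begin{proof}
Let $\delta=h^{1/2}/\alpha\leq\alpha^5$. For $|t-t_i|\leq\delta$ we have $\dot\vartheta=\alpha+O(\delta)>0$ and $\vartheta=O(h^{1/2})$. In particular, the intervals $|t-t_i|<\delta/2$ are disjoint. Fix a nonzero $\beta\in\Cc((-\frac12,\frac12))$ with $\beta\geq0$, and set
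\[
v(t)=e^{il\varphi(t)}\sum_{i=1}^K\beta\Big(\frac{t-t_i}\delta\Big),\qquad\|v\|^2\asymp K\delta.
\]
Since $\dot\varphi^2\cos^2\vartheta+\dot\vartheta^2=1$, we have $1-(hl\dot\varphi)^2=\alpha^2+O(h^{1/2})$ on $\supp v$. Also $h/\delta\leq h^{1/2}$, so $\|(B-\alpha^2)v\|\leq Ch^{1/2}\|v\|$. With $\Pi_\alpha=1_{[\alpha^2/2,\,2\alpha^2]}(B)$, this gives
\[
\|(1-\Pi_\alpha)v\|\leq Ch^{1/2}\alpha^{-2}\|v\|.
\]

On $\supp v$ we have $\cos^l\vartheta\geq c$ and $Nu=\pm(2\dot\vartheta+O(h^{1/2}))u$, where the sign depends only on the orientations. Hence
\[
|\la\gamma_HN^ju,v\ra|\geq c\alpha^jh^{-1/4}K\delta\geq cK^{1/2}\alpha^{j-1/2}\|v\|.
\]
Since $|N^ju|\leq Ch^{-1/4}$ on all of $H$, it follows that
\[
\|\Pi_\alpha\gamma_HN^ju\|\geq cK^{1/2}\alpha^{j-1/2}-Ch^{1/4}\alpha^{-2}.
\]
The last term is $O(\alpha)$ and can be absorbed when $\alpha_0$ is small. On $[\alpha^2/2,2\alpha^2]$ the weight $G_1^{\rho,s-j/2}$ is comparable to $\alpha^{2s-j}$, which proves the lemma.
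\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Through any point of $H$ there is a great circle that realizes any given small $\alpha$. Part (a) follows from Lemma \ref{l:lower} with $K=1$, on letting $l\to\infty$ and then $\alpha\to0$.

For (b), fix the equator, and take $\beta\in\Cc((1,2))$ equal to $1$ on $[\frac43,\frac53]$. Let $H$ be the graph $\vartheta=F(\varphi)$, $|\varphi|\leq\pi$, where
\[
F(\varphi)=\sum_{m\geq1}n_m^{-m-1}\beta(2^m\varphi)\sin(n_m\varphi)
\]
and $n_m\geq4^m$ are large integers to be chosen. The $m$th term has $C^k$ norm $O_k(n_m^{k-m-1})$, so $F$ is smooth. The terms have disjoint supports. The $m$th has $K_m\geq c2^{-m}n_m$ zeros at which $F'=n_m^{-m}$, and at all of them $\dot\vartheta$ takes the same value $\alpha_m\asymp n_m^{-m}$.

Fix an integer $\Lambda\geq\max(13,3/\rho)$ and take $l=n_m^{m\Lambda}$, with corresponding parameter $h_m$. For large $m$, Lemma \ref{l:lower} applies, and with $s=1/4$ it bounds the norm in \eqref{e:main} from below by $c2^{-m/2}n_m^{1/2}$. On the other hand, $\omega(h_m)\leq C_mn_m^{1/4}$ with $C_m$ independent of $n_m$. If each $n_m$ is chosen large enough, the ratio of these two quantities tends to infinity.
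\end{proof}

\begin{thebibliography}{CHT15}

\bibitem[BGT07]{BGT} N. Burq, P. G\'erard, and N. Tzvetkov, \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J. \textbf{138} (2007), 445--486.

\bibitem[CHT15]{CHT} H. Christianson, A. Hassell, and J. A. Toth, \emph{Exterior mass estimates and $L^2$ restriction bounds for Neumann data along hypersurfaces}, Int. Math. Res. Not. (2015); arXiv:1303.4319.

\bibitem[Gal16]{G} J. Galkowski, \emph{The $L^2$ behavior of eigenfunctions near the glancing set}, arXiv:1604.01699 (2016). All statements and numbering cited here refer to the arXiv version.

\bibitem[H\"or83]{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem[Tac14]{T} M. Tacy, \emph{The quantisation of normal velocity does not concentrate on hypersurfaces}, arXiv:1403.6575.

\bibitem[Tat98]{Tat} D. Tataru, \emph{On the regularity of boundary traces for the wave equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998), 185--206.

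\bibitem[WZ26]{WZ} X. Wang and C. Zhang, \emph{Endpoint eigenfunction restriction estimates in codimension two}, arXiv:2609.18290.

\bibitem[Zwo12]{Z} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}
\end{document}
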